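# Matricial Gaussian quadrature rules with several prescribed atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalar and Zobovič determined the possible ranks of the mass at one prescribed point in a minimal representing measure of a truncated matrix moment sequence. They later showed that the smallest such ranks can be attained simultaneously at finitely many points. We determine all possible pairs of ranks at two points, with the smallest ranks imposed at any number of further points. This contains both results. For three points we give a general algebraic criterion, testable in randomized polynomial time, and explicit inequalities when the points are in general position. For any number of points we prove a sufficient condition of Hall–Rado type. For four points the problem is NP-hard, even when the moment matrix is positive definite.

## 1. Introduction

### 1.1. The problem and previous results

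Let $n,p\ge1$, and let $\mathcal L$ be a linear map from $\mathbb R[x]_{\le 2n}$ to the real symmetric $p\times p$ matrices. Put
$$S_i=\mathcal L(x^i),\qquad M=(S_{i+j})_{i,j=0}^n,\qquad r=\operatorname{rank}M .$$
We assume throughout that $\mathcal L$ has a positive matrix-valued representing measure on $\mathbb R$. The matrix $M$ may be singular.

Write $\operatorname{mult}_\mu t=\operatorname{rank}\mu(\{t\})$. A finitely atomic representing measure is *minimal* if its multiplicities sum to $r$. These measures are the matricial Gaussian quadrature rules for $\mathcal L$.

**Problem.** Given distinct real nodes $t_1,\dots,t_k$, which vectors $(\operatorname{mult}_\mu t_j)_{j=1}^k$ occur for minimal measures $\mu$?

The best previous results that I know are the following.

* For $k=1$, Zalar and Zobovič proved that the possible multiplicities form an interval of integers, and described its endpoints by column dependencies in Hankel matrices. See [1] for $M\succ0$ and [2, Theorem 1.1] in general.
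* For arbitrary $k$, they proved in [3] that one minimal measure attains the smallest possible multiplicity at every node. They also treat measures on a half-line, which we do not consider.
* The scalar case $p=1$ is treated in [4] for one node and in [5] for several nodes.

### 1.2. Invariants

For a polynomial $q$ of degree at most two, let
$$h(q)=\operatorname{rank}\big(\mathcal L(qx^{i+j})\big)_{i,j=0}^{n-1}.$$
Put
$$d=r-h(1),\qquad a(t)=h(1)-h\big((x-t)^2\big).$$
We will see that every minimal measure has multiplicity at least $a(t)$ at $t$. Call $e\in\mathbb Z_{\ge0}^k$ **attainable** if some minimal measure satisfies
$$\operatorname{mult}_\mu t_j=a(t_j)+e_j\qquad(1\le j\le k).$$

Let $M_\infty$ consist of the first $n$ block columns of $M$, and $M_0$ of the last $n$. For real $t$, put $M_t=M_0-tM_\infty$. For $t\in\mathbb R\cup\{\infty\}$, choose a matrix $V_t$ whose columns span $M(\ker M_t^T)$. Set
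$$G=\binom{M_\infty}{M_0},\qquad G_t=\binom{V_t}{tV_t}\quad(t\in\mathbb R),\qquad G_\infty=\binom{0}{V_\infty},$$
and define
$$\rho(s_1,\dots,s_m)=\operatorname{rank}\big(G\ \ G_{s_1}\ \cdots\ G_{s_m}\big)-r .$$
For two distinct arguments there is a simpler formula. With $\ell_t=x-t$ and $\ell_\infty=1$,
$$\rho(s,t)=r-h(\ell_s^2)-h(\ell_t^2)+h(\ell_s\ell_t).\tag{1}$$

The nodes are in **general position** if $\rho(s,t)=d$ for all distinct $s,t\in\{t_1,\dots,t_k,\infty\}$. When $M\succ0$, this says that the localizing matrices of $x-t_i$ and of $(x-t_i)(x-t_j)$, $i\ne j$, are invertible.

### 1.3. New results

**Theorem 1 (two arbitrary multiplicities).** Let $k\ge2$ and $\Theta=\{\infty,t_3,\dots,t_k\}$. Put
$$\delta=\rho(t_1,t_2),\qquad \alpha_j=\min_{u\in\Theta}\rho(t_j,u),\qquad \beta=\min_{u\in\Theta}\rho(t_1,t_2,u).$$
Then $(e_1,e_2,0,\dots,0)$ is attainable if and only if
$$e_1\le\alpha_1,\qquad e_2\le\alpha_2,\qquad |e_1-e_2|\le\delta,\qquad e_1+e_2\le2\beta-\delta.\tag{2}$$

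No general position assumption is made. The case $e_1=e_2=0$ is the simultaneous attainment theorem of [3] on $\mathbb R$.

The proof also allows $t_2=\infty$ and $e_2=0$, which imposes no condition at a second node. This recovers the interval of [2] in the form
$$a(t)\le\operatorname{mult}_\mu t\le a(t)+\rho(t,\infty).$$

**Theorem 2 (any number of nodes).**

(a) Suppose that for every $J\subseteq\{1,\dots,k\}$,
$$\sum_{j\in J}e_j\le\rho\big(\infty,(t_j)_{j\in J}\big).$$
Then some minimal measure has $\operatorname{mult}_\mu t_j\ge a(t_j)+e_j$ for all $j$.

(b) If the nodes are in general position, every $e$ with $\sum e_j\le d$ is attainable.

(c) If $h(x-t)=h(1)$ for all $t$ in an interval containing the nodes, then $e$ is attainable if and only if $\sum e_j\le d$.

Part (c) is the analogue of Krein's theorem on eigenvalues in a single spectral gap [6]. It is included to show that (b) is sharp. Parts (a) and (b) have no gap hypothesis.

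For the next theorem, write $M_{t_j}=\binom{H_j}{K_j}$, where $K_j$ consists of the last $p$ rows. Put
$$R_j=t_jS_{2n}+K_jH_j^\dagger K_j^T,$$
where $\dagger$ denotes the Moore–Penrose inverse. Let $\operatorname{sgn}$ be the number of positive eigenvalues minus the number of negative eigenvalues.

**Theorem 3 (three nodes in general position).** Let $t_1,t_2,t_3$ be in general position, and put
$$\sigma=\operatorname{sgn}(R_1-R_2)+\operatorname{sgn}(R_2-R_3)+\operatorname{sgn}(R_3-R_1),$$
$$\nu=\min\Big\{\operatorname{rank}\sum_j\gamma_jR_j:\ 0\ne\gamma\in\mathbb R^3,\ \sum_j\gamma_j=0\Big\}.$$
Then $(e_1,e_2,e_3)$ is attainable if and only if
$$e_i+e_j\le d\quad(i\ne j),\qquad e_1+e_2+e_3\le d+\min\Big\{\frac{d-|\sigma|}2,\ \nu\Big\}.$$

**Theorem 4 (three versus four nodes).**

(a) Let the nodes be arbitrary, and suppose that $e_j=0$ for $j>3$. Then $e$ is attainable if and only if one of the at most $(d+1)^7$ polynomials constructed in Section 6 is not identically zero. For rational input, this can be decided in randomized polynomial time with one-sided error.

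(b) For four nodes, attainability is NP-hard. This holds even when $n=3$, the matrix $M$ is rational and positive definite, the nodes are $-3,-1,1,3$ and are in general position, and all four prescribed multiplicities equal $p/2$.

Thus, unless $\mathrm P=\mathrm{NP}$, no criterion by ranks and signatures that can be evaluated in polynomial time exists for four nodes.

The framework of the proofs is classical. For the relation between moment problems and self-adjoint extensions, see [7]. For symplectic reduction and the Maslov form, see [8]. Lagrangian subspaces were used for symmetric pole placement over $\mathbb C$ in [9]. Pole placement by unstructured static output feedback is known to be NP-hard [10], but we do not use that result.

## 2. Translation into symplectic linear algebra

### 2.1. Measures and operators

On $\mathbb R^p$-valued polynomials of degree at most $n$, consider the form
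$$\langle f,g\rangle=\sum_{i,j}f_i^TS_{i+j}g_j.$$
The quotient by its kernel is a Euclidean space $\mathcal H$ of dimension $r$. Let $D\subseteq\mathcal H$ be the image of the polynomials of degree at most $n-1$. It has dimension $h(1)$ and codimension $d$.

Multiplication by $x$ defines a symmetric operator $A:D\to\mathcal H$. To see that it is well defined, let $\mu$ be a representing measure. If $\int f^Td\mu\,f=0$, then the positive scalar measure $f^Td\mu\,f$ vanishes, and so $\int x^2f^Td\mu\,f=0$.

**Lemma 5.** Minimal measures $\mu$ correspond bijectively to self-adjoint operators $B$ on $\mathcal H$ extending $A$. Under this correspondence,
$$\langle Bf,g\rangle=\int x\,f^Td\mu\,g,\qquad \operatorname{mult}_\mu t=\dim\ker(B-t).\tag{3}$$

*Proof.* If $\mu$ is minimal, the isometry $\mathcal H\to L^2(\mu)$ is onto, because both spaces have dimension $r$. Multiplication by $x$ on $L^2(\mu)$ gives $B$, and (3) holds.

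Conversely, let $B$ extend $A$ and have spectral measure $E$. Let $\iota:\mathbb R^p\to\mathcal H$ send a vector to the corresponding constant polynomial. For $i\le n$, the vector $B^i\iota v$ is the class of $x^iv$. Hence $\mu=\iota^*E\iota$ represents $\mathcal L$ and satisfies the first identity in (3).

The vectors $B^i\iota v$ span $\mathcal H$, so $E(\{t\})\iota$ maps onto $\ker(B-t)$. This gives the second identity, and hence minimality. The two constructions are mutually inverse. ∎

### 2.2. Reduction

Let $(\Sigma,\omega)$ be a real symplectic space of dimension $2d$. Write $I^\omega$ for the $\omega$-orthogonal complement of a subspace $I$. The subspace is *isotropic* if $I\subseteq I^\omega$, and *Lagrangian* if $I=I^\omega$. Two Lagrangians are *transversal* if their intersection is zero. For Lagrangians $X_1,\dots,X_m$, put
$$\rho(X_1,\dots,X_m)=\dim\sum_iX_i-d=d-\dim\bigcap_iX_i .$$

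In standard symplectic coordinates, a given Lagrangian is transversal to $\{(x,sx)\}$ for all but at most $d$ real numbers $s$. Indeed, suppose that the columns of $\binom{P}{P'}$ form a basis of it. Then $P^TP'$ is symmetric, so
$$(P'-iP)^*(P'-iP)=P^TP+P'^TP'\succ0.$$
Thus $\det(P'-sP)$ is a nonzero polynomial in $s$. In particular, finitely many Lagrangians have a common transversal Lagrangian.

If $I$ is isotropic, then $I^\omega/I$ is symplectic. Its Lagrangians are the spaces $L/I$, where $L\supseteq I$ is Lagrangian. Every Lagrangian $X$ of $\Sigma$ has a Lagrangian *reduction*
$$X^I=\big((X\cap I^\omega)+I\big)/I.$$
For a Lagrangian $L\supseteq I$, the map $L\cap X\to(L/I)\cap X^I$ is onto and has kernel $I\cap X$. Therefore
$$\dim(L\cap X)=\dim(I\cap X)+\dim\big((L/I)\cap X^I\big).\tag{4}$$

Apply this to $\mathcal H\oplus\mathcal H$ with the form
$$\omega\big((f,f'),(g,g')\big)=\langle f,g'\rangle-\langle f',g\rangle.$$
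The graph $\Gamma$ of $A$ is isotropic, and $\Sigma=\Gamma^\omega/\Gamma$ has dimension $2d$. Put
$$\Delta_t=\{(f,tf):f\in\mathcal H\},\qquad \Delta_\infty=0\oplus\mathcal H,\qquad \Lambda_t=\Delta_t^\Gamma.$$

**Proposition 6.** Minimal measures correspond bijectively to Lagrangians $L\subseteq\Sigma$ transversal to $\Lambda_\infty$, and
$$\operatorname{mult}_\mu t=a(t)+\dim(L\cap\Lambda_t).$$
Moreover, $\rho(s_1,\dots,s_m)=\rho(\Lambda_{s_1},\dots,\Lambda_{s_m})$, and (1) holds.

*Proof.* The graphs of the operators in Lemma 5 are exactly the Lagrangians that contain $\Gamma$ and are transversal to $\Delta_\infty$.

Put $D_t=(A-t)D$ and $D_\infty=D$. Then $\dim D_t=h(\ell_t^2)$. We have $\Gamma\cap\Delta_\infty=0$, and for real $t$,
$$\dim(\Gamma\cap\Delta_t)=\dim\ker(A-t)=a(t).$$
The first assertion now follows from (4).

For real $t$, we have $\Delta_t\cap\Gamma^\omega=\{(f,tf):f\in D_t^\perp\}$. Also $\Delta_\infty\cap\Gamma^\omega=0\oplus D^\perp$. Identify $\mathcal H$ linearly with the column space of $M$ by $f\mapsto Mf$. Then $\Gamma$ and $\Delta_t\cap\Gamma^\omega$ become the column spaces of $G$ and $G_t$. Since $\dim\Gamma=r-d$, the two definitions of $\rho$ agree.

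Finally, $\rho(s,t)$ is the rank of the pairing $\omega$ on $\Lambda_s\times\Lambda_t$. For $s\ne t$, this equals the rank of the inner product on $D_s^\perp\times D_t^\perp$, which is
$$\dim D_s^\perp-\dim(D_s^\perp\cap D_t)=\big(r-h(\ell_s^2)\big)-\big(h(\ell_t^2)-h(\ell_s\ell_t)\big).\qquad∎$$

### 2.3. Reduction by one vector

We will build $L$ by successive reductions. A prime will denote reduction by a line $\mathbb R\xi$.

Let $Z$ be a Lagrangian with $\xi\notin Z$. The natural map $\Sigma'\to\Sigma/(Z+\mathbb R\xi)$ is onto and has kernel $Z'$. Hence
$$\Sigma'/Z'\cong\Sigma/(Z+\mathbb R\xi).\tag{5}$$
For a Lagrangian $Y$, this identifies the image of $Y'$ with the image of $Y\cap\xi^\omega$. That is the whole image of $Y$ exactly when
$$(Y\cap\xi^\omega)+Z+\mathbb R\xi=Y+Z+\mathbb R\xi.\tag{6}$$
Counting dimensions gives, in all cases,
$$\rho(Y',Z')\ge\rho(Y,Z)-2.\tag{7}$$
If (6) holds, it gives
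$$\rho(Y',Z')=\begin{cases}\rho(Y,Z)-1,&\xi\in Y+Z,\\ \rho(Y,Z),&\xi\notin Y+Z.\end{cases}\tag{8}$$

A statement holds for *generic* $\xi\in X$ if it holds outside the zero set of a nonzero polynomial on $X$.

**Lemma 7.** Let $X,Y,Z$ be Lagrangians. Suppose that $X=Y$ or $X\ne(X\cap Y)+(X\cap Z)$. Then (6) holds for generic $\xi\in X$.

*Proof.* If $X=Y$, then $Y\subseteq\xi^\omega$ and there is nothing to prove. Otherwise it suffices to find $\eta\in Y\cap(Z+\mathbb R\xi)$ with $\omega(\eta,\xi)\ne0$, since then $Y=(Y\cap\xi^\omega)+\mathbb R\eta$.

If $X\not\subseteq Y+Z$, a generic $\xi$ lies outside $Y+Z=(Y\cap Z)^\omega$. We can then take $\eta\in Y\cap Z$.

If $X\subseteq Y+Z$, choose linear maps $\eta:X\to Y$ and $\zeta:X\to Z$ with $\xi=\eta(\xi)+\zeta(\xi)$. The form
$$b(\xi,\tilde\xi)=\omega(\eta(\xi),\tilde\xi)=\omega(\eta(\xi),\zeta(\tilde\xi))$$
is symmetric, because $\omega(\xi,\tilde\xi)=0$. If $b=0$, then $\eta(X)\subseteq X^\omega=X$. This gives $X=(X\cap Y)+(X\cap Z)$, which is excluded. So $b(\xi,\xi)\ne0$ for generic $\xi$, and $\eta(\xi)$ is the required vector. ∎

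## 3. Proof of Theorem 1

We prove the corresponding statement for arbitrary Lagrangians $X,Y$ and a nonempty finite family $\mathcal B$ of Lagrangians. Put
$$\delta=\rho(X,Y),\quad \alpha_1=\min_{Z\in\mathcal B}\rho(X,Z),\quad \alpha_2=\min_{Z\in\mathcal B}\rho(Y,Z),\quad \beta=\min_{Z\in\mathcal B}\rho(X,Y,Z).$$
We claim that (2) is equivalent to the existence of a Lagrangian $L$, transversal to all members of $\mathcal B$, with $\dim(L\cap X)=e_1$ and $\dim(L\cap Y)=e_2$. By Proposition 6, this implies the theorem.

**Necessity.** Let $c=\dim(L\cap X\cap Y)$ and $Z\in\mathcal B$. The projection $\Sigma\to\Sigma/Z$ is injective on $L$. Apply it to $L\cap X$, to $L\cap Y$, to their sum, and to their intersection. This gives
$$e_1\le\rho(X,Z),\qquad e_2\le\rho(Y,Z),$$
$$e_1+e_2-c\le\rho(X,Y,Z),\qquad c\le\rho(X,Y,Z)-\delta.$$
Adding the last two inequalities and minimizing over $Z$ gives $e_1+e_2\le2\beta-\delta$. Also,
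$$e_1-e_2\le e_1-c\le\dim X/(X\cap Y)=\delta,$$
and symmetrically $e_2-e_1\le\delta$.

**Sufficiency when $e_1+e_2\le\delta$.** We show by induction on $e_1+e_2$ that this inequality, together with $e_j\le\alpha_j$, suffices. If $e_1=e_2=0$, take a common transversal Lagrangian.

Otherwise assume, by symmetry, that $e_1>0$. Then $X$ differs from $Y$ and from every $Z\in\mathcal B$, so a generic $\xi\in X$ lies in none of them. Reduce by $\xi$. By (8),
$$\rho(X',Y')=\delta-1,\qquad \rho(X',Z')=\rho(X,Z)-1.$$
We check that $\rho(Y',Z')\ge e_2$ for each $Z\in\mathcal B$.

If $X\not\subseteq Y+Z$, Lemma 7 and (8) give $\rho(Y',Z')=\rho(Y,Z)\ge e_2$.

If $X\subseteq Y+Z$, then $\rho(Y,Z)=\rho(X,Y,Z)\ge\delta$, and there are two cases.

* If $\rho(Y,Z)>\delta$, then (7) gives $\rho(Y',Z')\ge\delta-1\ge e_2$.
* If $\rho(Y,Z)=\delta$, then $X\cap Y\subseteq Z$. Hence $(X\cap Y)+(X\cap Z)=X\cap Z\ne X$. Lemma 7 and (8) give $\rho(Y',Z')=\delta-1\ge e_2$.

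The induction hypothesis therefore applies to $(e_1-1,e_2)$ in $\Sigma'$. By (4), the resulting Lagrangian lifts to the required $L$.

**Sufficiency when $e_1+e_2>\delta$.** Here (2) implies $e_1,e_2\ge1$ and $\beta>\delta$. Thus $X\cap Y$ is contained in no member of $\mathcal B$. Choose $\xi\in X\cap Y$ outside all members of $\mathcal B$.

Reduction by $\xi$ leaves $\delta$ unchanged. By (5), it lowers each of $\alpha_1,\alpha_2,\beta$ by one. So $(e_1-1,e_2-1)$ satisfies (2) in $\Sigma'$. Induction on $e_1+e_2$ and (4) finish the proof. ∎

## 4. Proof of Theorem 2

In Sections 4–6, we abbreviate $\Lambda_{t_j}$ to $\Lambda_j$.

**(a)** Let $Z=\Lambda_\infty$ and $U_j=(\Lambda_j+Z)/Z$. Rado's theorem [11] says that one can choose a linearly independent family containing $e_j$ vectors from $U_j$, for each $j$, if and only if
$$\sum_{j\in J}e_j\le\dim\sum_{j\in J}U_j\qquad\text{for all }J.$$
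This is our hypothesis.

We show, for arbitrary Lagrangians, that such a family yields a Lagrangian $L$ transversal to $Z$ with $\dim(L\cap\Lambda_j)\ge e_j$. We use induction on $\sum e_j$, the case of sum zero being clear.

Discard the indices with $e_j=0$, and renumber so that $U_1$ has the largest dimension. Suppose that
$$\Lambda_1=(\Lambda_1\cap\Lambda_j)+(\Lambda_1\cap Z).$$
Then $\Lambda_1+Z\subseteq\Lambda_j+Z$, and equality holds by maximality. Taking $\omega$-complements gives $\Lambda_1\cap Z=\Lambda_j\cap Z$, and hence $\Lambda_1=\Lambda_j$. So Lemma 7 applies to $(\Lambda_1,\Lambda_j,Z)$ for every $j$.

Choose a generic $\xi\in\Lambda_1$. Its image can replace one of the chosen vectors of $U_1$ without destroying independence. In particular, $\xi\notin Z$. By (5) and (6), the space $(\Lambda_j'+Z')/Z'$ is the full image of $U_j$ modulo $\xi$.

The remaining chosen vectors therefore form an independent family for $(e_1-1,e_2,\dots)$ in the reduced problem. Apply the induction hypothesis and (4).

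**(b)** The Lagrangians $\Lambda_1,\dots,\Lambda_k,\Lambda_\infty$ are pairwise transversal. If $e=0$, take a common transversal. Otherwise suppose that $e_1>0$, and reduce by a generic $\xi\in\Lambda_1$. This vector lies in no other member of the family.

Apply Lemma 7 and (8) to every pair $Y\ne Z$ in the family, named so that $Z\ne\Lambda_1$. They show that the reduced family is pairwise transversal. Both $d$ and $\sum e_j$ drop by one, so induction and (4) apply.

**(c)** The hypothesis says that the compression of $A$ to $D$ has no eigenvalue in the interval. Hence $a(t_j)=0$, and (1) gives $\rho(t_j,\infty)=d$. By Cauchy interlacing, every extension $B$ has at most $d$ eigenvalues in the interval, counted with multiplicity. This proves necessity.

If two nodes had $\delta=\rho(t_i,t_j)<d$, Theorem 1 for these two nodes would make $(d,d-\delta)$ attainable. That contradicts the bound just proved. So the nodes are in general position, and (b) gives sufficiency. ∎

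## 5. Proof of Theorem 3

For any three Lagrangians $\Lambda_1,\Lambda_2,\Lambda_3$, define
$$T=\{(\xi_1,\xi_2,\xi_3):\xi_j\in\Lambda_j,\ \xi_1+\xi_2+\xi_3=0\},\qquad Q(\xi,\eta)=\omega(\xi_1,\eta_2).\tag{9}$$
This is the Maslov form. It is symmetric because $\omega(\xi_1+\xi_2,\eta_1+\eta_2)=0$. A subspace of $T$ is *$Q$-isotropic* if $Q$ vanishes identically on it.

For the rest of this section, the nodes are in general position.

### Step 1: the matrices $R_j$

Since $\Lambda_j$ is transversal to $\Lambda_\infty$, it corresponds to a minimal measure $\mu_j$ and an extension $B_j$. By Proposition 6 and (1),
$$\operatorname{rank}(B_j-t_j)=r-a(t_j)-d=h\big((x-t_j)^2\big)=h(x-t_j)=\operatorname{rank}H_j.$$
By (3), the form of $B_j-t_j$ on vector polynomials has matrix
$$\begin{pmatrix}H_j&K_j^T\\K_j&\int x^{2n+1}d\mu_j-t_jS_{2n}\end{pmatrix}.$$
Its rank equals that of $H_j$, so its last block is $K_jH_j^\dagger K_j^T$. Thus $R_j=\int x^{2n+1}d\mu_j$.

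Let $N=D^\perp$. We have $\Gamma^\omega=\{(f,B_2f+y):f\in\mathcal H,\ y\in N\}$. Sending such an element to $(P_Nf,y)$, where $P_N$ is the orthogonal projection, identifies $\Sigma$ symplectically with $N\oplus N$.

In these coordinates, $\Lambda_\infty=0\oplus N$, and $\Lambda_j$ is the graph of $F_j=(B_j-B_2)|_N$. The differences $F_i-F_j$, $i\ne j$, are invertible. If $\sum\gamma_j=0$, then (3) gives
$$\Big\langle\sum_j\gamma_jB_jf,\,g\Big\rangle=f_n^T\Big(\sum_j\gamma_jR_j\Big)g_n.$$
So $\sum\gamma_jF_j$ and $\sum\gamma_jR_j$ have the same rank and signature.

### Step 2: the meaning of $\sigma$ and $\nu$

For $\xi\in T$, write $\xi_j=(v_j,F_jv_j)$. Since $F_2=0$,
$$T\cong\{(v_1,v_3):F_1v_1+F_3v_3=0\},\qquad Q(\xi,\xi)=\langle F_1v_1,v_1\rangle-\langle F_3v_3,v_3\rangle.$$
Thus $(T,Q)$ is the orthogonal complement of $\{(v,-v)\}$ for the nondegenerate form $F_1\oplus(-F_3)$. On $\{(v,-v)\}$ that form is $F_1-F_3$, which is also nondegenerate.

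Consequently $Q$ is nondegenerate, of dimension $d$ and signature $\sigma$. Its maximal isotropic subspaces have dimension $\kappa=(d-|\sigma|)/2$.

Now identify $T\oplus T$ with $\Sigma$ by $(x,y)\mapsto x_1+y_2$. The symplectic form becomes $Q(x,\tilde y)-Q(y,\tilde x)$. Put
$$T_\lambda=\{(x,\lambda x):x\in T\},\qquad T_\infty=0\oplus T.$$
Then $(\Lambda_1,\Lambda_2,\Lambda_3)=(T_0,T_\infty,T_1)$. The space $Z=\Lambda_\infty$ is the graph of a $Q$-self-adjoint operator $C$, and both $C$ and $C-1$ are invertible.

The vector $\xi_1+\lambda\xi_2$ belongs to $Z$ exactly when $(v_1,v_2,v_3)=(-\lambda v,v,(\lambda-1)v)$ for some $v$. Hence
$$\rho(T_\lambda,Z)=\operatorname{rank}(C-\lambda)=\operatorname{rank}\big(-\lambda F_1+F_2+(\lambda-1)F_3\big).$$
The only direction $\gamma$ missing here is $(-1,0,1)$, which gives rank $d$. Therefore
$$\nu=\min_{\lambda\in\mathbb R}\rho(T_\lambda,Z).$$
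We now prove the criterion for all data $(T,Q,C)$ of this form.

### Step 3: necessity

Transversality gives $e_i+e_j\le d$. Let $W\subseteq T$ be the kernel of the sum map $\bigoplus_j(L\cap\Lambda_j)\to L$. Then
$$\dim W\ge e_1+e_2+e_3-d,\qquad W\oplus W\subseteq L.$$
The inclusion shows that $W$ is $Q$-isotropic. Since $L\cap Z=0$, it also shows that $C-\lambda$ is injective on $W$ for every real $\lambda$. Thus $\dim W\le\min(\kappa,\nu)$.

### Step 4: sufficiency

We use induction on $w=e_1+e_2+e_3-d$. If $w\le0$, the proof of Theorem 2(b) applies.

Suppose that $w\ge1$. Then $Q$ is indefinite, $C$ is not scalar, and $2w\le d$. The inequalities $e_i+e_j\le d$ also give $e_j\ge w$ for each $j$.

If $d=2$, then $e=(1,1,1)$. The form $Q(Cv,v)$ is not a multiple of $Q(v,v)$, so it is nonzero on one of the two null lines of $Q$. For $v$ spanning that line, take $L=\mathbb Rv\oplus\mathbb Rv$.

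Let $d\ge3$. The polynomial $Q(v,v)$ is irreducible and changes sign. Therefore every polynomial vanishing on its real zero set is divisible by it [12, Theorem 4.5.1]. Since $C$ is not scalar, we can choose $v$ with $Q(v,v)=0$ such that
$$Q(Cv,v)\ne0,\qquad Q(C^{-1}v,v)\ne0,\qquad Q((C-1)^{-1}v,v)\ne0,\tag{10}$$
and such that $v$ is $Q$-orthogonal to no real eigenspace of $C$.

The isotropic plane $I=\mathbb Rv\oplus\mathbb Rv$ meets each $T_\lambda$ in a line, and $I\cap Z=0$. The reduced space is $\bar T\oplus\bar T$, where $\bar T=v^{\perp_Q}/\mathbb Rv$. The form on $\bar T$ is nondegenerate, with invariants $d-2$ and $\kappa-1$. Moreover, $T_\lambda^I=\bar T_\lambda$, and
$$Z^I\cap\bar T_\infty\cong\{x\in\mathbb Rv:Q(Cx,v)=0\},$$
$$Z^I\cap\bar T_\lambda\cong\{x:Q(x,v)=0,\ (C-\lambda)x\in\mathbb Rv\}\qquad(\lambda\in\mathbb R).\tag{11}$$
By (10), $Z^I$ is transversal to $\bar T_0,\bar T_\infty,\bar T_1$. We next bound the new value of $\nu$.

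* If $\lambda$ is an eigenvalue of $C$, then $v\notin\operatorname{ran}(C-\lambda)$. So (11) is a hyperplane in $\ker(C-\lambda)$. Hence $\rho(\bar T_\lambda,Z^I)=\rho(T_\lambda,Z)-1\ge w-1$.
* Otherwise (11) has dimension at most one. Hence $\rho(\bar T_\lambda,Z^I)\ge d-3\ge w-1$, using $d\ge3$ and $d\ge2w$.

Thus $(e_1-1,e_2-1,e_3-1)$ satisfies the criterion for the reduced data, with $w-1$ in place of $w$. Induction and (4) finish the proof. ∎

## 6. Proof of Theorem 4(a)

We now drop the general position assumption. Assume that $k\ge3$, since smaller $k$ is covered by Section 3. Also assume that $e_j\le d$, since otherwise $e$ is not attainable. Put $\mathcal B=\{\Lambda_\infty,\Lambda_4,\dots,\Lambda_k\}$, and define $(T,Q)$ by (9).

### 6.1. Frames

A *frame* is a finite list of objects of two kinds:

* *singles*, each a vector in $\bigcap_{j\in J}\Lambda_j$ carrying a nonempty label $J\subseteq\{1,2,3\}$;
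* *triples*, each an element of $T$.

We require that all the vectors occurring span an isotropic subspace $I\subseteq\Sigma$. We also require, for each $j\le3$, that the number of triples plus the number of singles whose label contains $j$ equals $e_j$.

Let $\mathcal F$ list all singles and the components $\xi_1,\xi_2$ of all triples. Let $\mathcal F_j$ list the singles whose labels omit $j$ and the component $\xi_{j+1}$ of each triple, with indices modulo three. The frame is *good* if

* $\mathcal F$ is linearly independent modulo each $Z\in\mathcal B$, and
* $\mathcal F_j$ is linearly independent modulo $\Lambda_j$ for $j=1,2,3$.

**Lemma 8.** The vector $e$ is attainable if and only if a good frame exists.

*Proof.* For a good frame, $I\cap Z=0$ for all $Z\in\mathcal B$. Also, $I$ has a basis consisting of $\mathcal F_j$ and $e_j$ vectors of $\Lambda_j$. So $\dim(I\cap\Lambda_j)=e_j$. Choose $L/I$ transversal to the reductions of all these Lagrangians, and apply (4).

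Conversely, given $L$, put $I=\sum_{j=1}^3(L\cap\Lambda_j)$. We use the classification of triples of subspaces [13, Chapter 6]. It says that a space with three subspaces is a direct sum of one-dimensional systems and of planes with three distinct lines.

Apply this to $I$ and its subspaces $L\cap\Lambda_j=I\cap\Lambda_j$. Each one-dimensional summand gives a single, and each plane gives a triple. Together they form a good frame. ∎

### 6.2. A polynomial parametrization

Write $T=T^0\oplus T^1$, where $T^0$ is the radical of $Q$. We have $\dim T^1\le d$, because $Q(\xi,\cdot)$ depends only on $\xi_1$.

Choose an orthogonal basis of $T^1$. Form as many disjoint pairs $u_i,u_i'$ of basis vectors as possible with $Q(u_i,u_i)=q_i>0$ and $Q(u_i',u_i')=-q_i'<0$. The vectors
$$b_i=q_i'u_i+\sqrt{q_iq_i'}\,u_i'$$
form a basis of a maximal $Q$-isotropic subspace of $T^1$.

For $z\in T^1$, put
$$s_z(x)=Q(z,z)x-2Q(x,z)z.$$
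This map multiplies $Q$ by $Q(z,z)^2$. If $Q(z,z)\ne0$, it is a nonzero multiple of a reflection.

By the theorems of Witt and Cartan–Dieudonné, any two $Q$-isotropic subspaces of $T^1$ of equal dimension are related by a product of at most $d$ reflections. Hence every $Q$-isotropic subspace of $T$ has a basis consisting of $w_0$ vectors of $T^0$ and the vectors
$$s_{z_1}\cdots s_{z_m}b_i+y_i\qquad(1\le i\le w_1),\tag{12}$$
for some $w_0,w_1$, some $m\le d$, and some $z_l\in T^1$, $y_i\in T^0$. Conversely, every list of this form spans a $Q$-isotropic subspace.

A *type* $\tau$ specifies $w_0,w_1,m$ and the number of singles with each label, consistently with $e$. The numbers of singles with one-element labels are determined by the other seven numbers. So there are at most $(d+1)^7$ types. For each type, construct a frame depending polynomially on free real parameters, as follows.

1. Take as triples $w_0$ arbitrary vectors of $T^0$ and the vectors (12).

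2. Choose arbitrary singles for the labels of size at least two.

3. Append the singles with one-element labels one at a time. For the label $\{j\}$, let $E$ be the matrix of $\omega$-pairings between the members of $\mathcal F_j$ constructed so far (rows) and a fixed basis of $\Lambda_j$ (columns). Append the vector of $\Lambda_j$ with coordinates
$$\det(EE^T)z-E^T\operatorname{adj}(EE^T)Ez,\tag{13}$$
where $z\in\mathbb R^d$ is a new parameter. An empty determinant is $1$.

The span after the second step is isotropic. Indeed, any two labels of size at least two intersect. Also, a vector lying in two of the $\Lambda_j$ is orthogonal to two components of each triple, and hence to all three.

The vector (13) lies in $\ker E$, so the third step preserves isotropy. If the rows of $E$ are independent, as they are for a good frame, then (13) takes every value in $\ker E$.

The triples of a good frame form a basis of a $Q$-isotropic subspace, and changing that basis preserves goodness. Therefore, if a good frame exists, this construction produces one for some type and some parameter values.

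A list is independent modulo a Lagrangian exactly when its matrix $E$ of pairings with a basis of that Lagrangian satisfies $\det(EE^T)\ne0$. Let $f_\tau$ be the product of these determinants over the pairs $(\mathcal F,Z)$, $Z\in\mathcal B$, and $(\mathcal F_j,\Lambda_j)$, $j\le3$. It is a polynomial in the parameters. By Lemma 8,
$$e\text{ is attainable}\iff f_\tau\not\equiv0\text{ for some type }\tau.$$

### 6.3. The algorithm

For rational input, all the spaces and bases above, apart from the $b_i$, can be computed over $\mathbb Q$ in polynomial time by elimination. Rescale $\omega$ and the basis vectors to make their coordinates integral.

Determinants have division-free circuits of polynomial size [14]. So each $f_\tau$ has such a circuit, whose constants are integers and square roots of positive integers. We apply a standard type of modular identity test.

Factor refinement [15] writes the radicands, in polynomial time, as products of powers of pairwise coprime integers. Let $c_1,\dots,c_u$ be the nonsquares among those integers. Their square roots generate a field of degree $2^u$. Thus the constants lie in the ring
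$$R=\mathbb Z[\sqrt{c_1},\dots,\sqrt{c_u}]\cong\mathbb Z[y_1,\dots,y_u]/(y_1^2-c_1,\dots,y_u^2-c_u).$$

Suppose that $f_\tau\not\equiv0$. Its degree is at most exponential in the circuit size. By the Schwartz–Zippel lemma, substituting random integers with polynomially many bits gives a nonzero value $\alpha\in R$ with high probability.

The norm of $\alpha$ is then a nonzero integer, divisible by $\alpha$ in $R$. Each conjugate of $\alpha$ is computed by the same circuit with some signs changed, so the norm has absolute value at most $2^{2^{\mathrm{poly}}}$. It therefore has at most $2^{\mathrm{poly}}$ prime factors. A random prime $q$ with a sufficiently large polynomial number of bits avoids them with high probability.

Every $c_i$ has a square root in $\mathbb F_{q^2}$, which can be found in randomized polynomial time. These roots define a homomorphism $R\to\mathbb F_{q^2}$. It does not annihilate $\alpha$ unless $q$ divides the norm.

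Evaluate each circuit in $\mathbb F_{q^2}$, and accept if some value is nonzero. This accepts attainable vectors with high probability and never accepts an unattainable one. ∎

## 7. Proof of Theorem 4(b)

We reduce from satisfiability. Let $\Phi$ be a formula in conjunctive normal form, with nonempty clauses and with $g$ occurrences of literals in total. Number the occurrences variable by variable, putting the negative occurrences of each variable before its positive occurrences.

Call $U\subseteq\{1,\dots,g\}$ *admissible* if it meets the list of occurrences of each variable in an initial segment. Given $U$, call an occurrence *active* if it is positive and belongs to $U$, or is negative and does not belong to $U$.

For admissible $U$, no variable has active occurrences of both signs. Conversely, given a truth assignment, let $U$ consist of all occurrences of the true variables. Then the active occurrences are exactly the true literals. So $\Phi$ is satisfiable if and only if some admissible $U$ gives every clause an active occurrence.

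### Step 1: four Lagrangians encode admissibility

Let $J$ be the $g\times g$ matrix with one upper triangular Jordan block for each variable, indexed by its occurrences. Give the blocks the distinct eigenvalues $4,5,6,\dots$.

On $\Omega=\mathbb R^g\oplus\mathbb R^g$, consider the forms
$$\omega_0\big((x,y),(\tilde x,\tilde y)\big)=x^T\tilde y-y^T\tilde x,\qquad Q\big((x,y),(\tilde x,\tilde y)\big)=x^T\tilde y+y^T\tilde x.$$
Give $\Omega\oplus\Omega$, with coordinates $(x,y,x',y')$, the symplectic form $\omega_0\oplus(-\omega_0)$. In the coordinates $u=(x,y')$ and $v=(x',y)$, this form is $Q(u,\tilde v)-Q(v,\tilde u)$.

The operator $C=J\oplus J^T$ is $Q$-self-adjoint. Hence
$$X_j=\{v=ju\}\quad(j=1,2,3),\qquad X_4=\{v=Cu\}$$
are pairwise transversal Lagrangians. Put $W_U=\mathbb R^U\oplus\mathbb R^{U^c}\subseteq\Omega$.

**Claim.** The Lagrangians $L$ with $\dim(L\cap X_j)=g$ for all four $j$ are exactly the spaces $W_U\oplus W_U$ with $U$ admissible.

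Note that $W_U\oplus W_U$ denotes the same subspace in both coordinate systems.

*Proof.* For admissible $U$, the space $W_U$ is $Q$-isotropic and $C$-invariant. So $W_U\oplus W_U$ has the stated properties.

Conversely, let $W_j$ be the projection of $L\cap X_j$ to the $u$-coordinate. By dimension, $L=(L\cap X_1)\oplus(L\cap X_2)$. The identity
$$(u,3u)=-(u,u)+2(u,2u)$$
then gives $W_3\subseteq W_1\cap W_2$. So $W_1=W_2=W_3=:W$ and $L=W\oplus W$. It follows that $W$ is $Q$-isotropic. The condition on $X_4$ gives $CW\subseteq W$.

The space $W$ therefore splits along the generalized eigenspaces of $C$. Consider one summand, and let $N$ be the nilpotent part of the corresponding block of $J$. For $(x,y)$ in this summand, invariance and isotropy give $y^TN^sx=0$ for all $s\ge0$.

Take a generic element of the summand, and suppose that $x$ and $y$ are both nonzero. Let $i$ be the last index with $x_i\ne0$, and $i'$ the first index with $y_{i'}\ne0$. If $i'\le i$, then
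$$y^TN^{i-i'}x=y_{i'}x_i\ne0,$$
a contradiction. So in each block the support of $x$ precedes the support of $y$. Thus $W\subseteq W_U$ for some admissible $U$, and equality holds by dimension. ∎

### Step 2: transversality encodes the clauses

Let $\epsilon_i,\epsilon_i^*$ be the standard basis vectors of the two summands of $\Omega$. Define a symplectic basis by
$$(\xi_i,\eta_i)=\begin{cases}(\epsilon_i,\epsilon_i^*),&i\text{ a negative occurrence},\\(\epsilon_i^*,-\epsilon_i),&i\text{ a positive occurrence}.\end{cases}$$
Then $W_U$ is spanned by the $\eta_i$ with $i$ active and the $\xi_i$ with $i$ inactive.

Let $\Pi$ be the symmetric matrix with one block for each clause, indexed by its occurrences. For a clause of length $l$, this block is $lI_l-\mathbf 1\mathbf 1^T$. It is singular, while all its proper principal submatrices are invertible. The space
$$K=\Big\{\sum_i\big(c_i\xi_i+(\Pi c)_i\eta_i\big):c\in\mathbb R^g\Big\}$$
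is Lagrangian in $\Omega$.

The intersection $K\cap W_U$ is isomorphic to the kernel of the principal submatrix of $\Pi$ on the inactive occurrences. It is therefore zero exactly when every clause has an active occurrence.

For $s\ne0$, the Lagrangian $K_s=\{(x',sx')\}$ is transversal to every $W_U$. In the coordinates $(x,y,x',y')$, each $X_j$ is the graph of the symplectic map
$$\phi_j(x,y)=(J_jx,J_j^{-T}y),$$
where $J_j=jI$ for $j\le3$ and $J_4=J$. By Section 2.2, some $s\in\{1,\dots,4g+1\}$ makes $K_s$ transversal to all four $\phi_j(K)$. For this $s$, the Lagrangian $X_\infty=K\oplus K_s$ is transversal to all four $X_j$.

Put $p=2g$, and choose rational symplectic coordinates in which $X_\infty=0\oplus\mathbb R^p$. The $X_j$ become graphs of rational symmetric matrices $F_j$ whose pairwise differences are invertible. Lagrangians transversal to $X_\infty$ are exactly the graphs of real symmetric matrices. We have proved
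$$\Phi\text{ is satisfiable}\iff\exists\,Z=Z^T:\ \dim\ker(Z-F_j)=p/2\quad(j=1,\dots,4).\tag{14}$$

### Step 3: realization by moments

Let $(t_1,\dots,t_4)=(-3,-1,1,3)$ and $(s_1,s_2,s_3)=(-2,0,2)$. Put $\theta(x)=x(x^2-4)$. Then
$$\frac{(t^2-1)(t^2-9)}{\theta(t)}=t+\sum_{i=1}^3\frac{c_i}{s_i-t},\qquad(c_1,c_2,c_3)=\Big(\frac{15}8,\frac94,\frac{15}8\Big).\tag{15}$$

The functions $1$ and $1/(s_i-t)$ span the space $\{q/\theta:\deg q\le3\}$. By interpolation, there are rational symmetric matrices $E_0,\dots,E_3$ with
$$E_0+\sum_{i=1}^3\frac{E_i}{s_i-t_j}=F_j\qquad(j=1,\dots,4).$$
Let $1/\varepsilon$ be one plus the sum of the absolute values of all entries of $E_1,E_2,E_3$. Then $P_i=c_iI+\varepsilon E_i\succ0$. For $\deg q\le6$, define
$$\mathcal L(q)=\sum_{i=1}^3\frac{q(s_i)}{\theta'(s_i)^2}P_i^{-1}+q_6I,$$
where $q_6$ is the coefficient of $x^6$.

Use the polynomial basis consisting of the three polynomials $\theta/(x-s_i)$ and $\theta$. In this basis the moment matrix is
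$$P_1^{-1}\oplus P_2^{-1}\oplus P_3^{-1}\oplus I.$$
So $M\succ0$, and the construction in Lemma 5 gives representing measures. Here $d=p$ and $a(t)=0$ for all $t$.

In the same basis, the forms $\langle(B-t)\,\cdot\,,\cdot\rangle$ of the self-adjoint extensions $B$ have the matrices
$$\begin{pmatrix}(s_1-t)P_1^{-1}&0&0&I\\0&(s_2-t)P_2^{-1}&0&I\\0&0&(s_3-t)P_3^{-1}&I\\I&I&I&Y-tI\end{pmatrix},$$
where $Y$ is an arbitrary real symmetric matrix. By (15), the Schur complement of the first three blocks at $t=t_j$ is
$$Y-t_jI-\sum_{i=1}^3\frac{P_i}{s_i-t_j}=\varepsilon(Z-F_j),\qquad Z=\varepsilon^{-1}Y+E_0.$$

Thus the minimal measures are parametrized by all real symmetric matrices $Z$, and
$$\operatorname{mult}_\mu t_j=\dim\ker(Z-F_j).$$
By (14), the vector $(p/2,p/2,p/2,p/2)$ is attainable if and only if $\Phi$ is satisfiable.

The choice $Z=F_j$ gives multiplicity $d$ at $t_j$ and zero at the other nodes. By Proposition 6, the corresponding Lagrangian is $\Lambda_{t_j}$, and it is transversal to $\Lambda_\infty$ and to the other $\Lambda_{t_i}$. So the nodes are in general position.

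Every step of the construction is rational linear algebra on matrices of polynomial size, so the reduction runs in polynomial time. ∎
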